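\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FIC}{\mathrm{FIC}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}
\begin{document}

\title{Calibrating the search for the first overtone of GW150914:\\ an exact relation between the $\mathcal{F}$-statistic and the rational filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\F$-statistic and the rational filter both search for ringdown modes without sampling their amplitudes. For the first overtone of GW150914, the former gave an information criterion (FIC) of $-0.3$ and the latter an evidence ratio of $600$. We derive the exact relation between the two methods for an arbitrary Toeplitz noise covariance. The filter log-likelihood equals an $\F$-statistic minus a second $\F$-statistic, built from the noise that follows the analysis window. The second term does not decay as the window is lengthened. We then obtain the distributions of both detection statistics for loud signals in closed form. They agree with the main false-alarm thresholds previously found by injections. They also show that the FIC test is asymptotically optimal and strictly more powerful than the filter, and that an overtone-free signal gives a positive FIC more than half of the time. Finally, we prove that at any signal-to-noise ratio the FIC bounds the Bayes factor for all overtone priors at once. With a flat noise-weighted prior on the fundamental mode, the published FIC of GW150914 limits the Bayes factor to $5.5$ for any independent overtone prior, and to $1.9$ for any isotropic one.
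\end{abstract}

\maketitle

\section{Introduction}

The LIGO-Virgo-KAGRA (LVK) detectors have now recorded hundreds of compact binary mergers, most of them between black holes. The remnant of such a merger relaxes by emitting quasinormal modes (QNMs), whose frequencies and damping times depend only on its mass and spin \cite{BCS}. Measuring two modes therefore tests the Kerr nature of the remnant. For comparable masses the fundamental mode $(2,2,0)$ dominates, and the first overtone $(2,2,1)$ is the natural candidate for a second mode, as in the recent analysis of GW250114 \cite{GW250114}.

For GW150914 the overtone has been disputed. Isi \emph{et al.} \cite{Isi} reported it at $3.6\sigma$, while Cotesta \emph{et al.} \cite{Cotesta} attributed the evidence to noise. Later time-domain studies found little or no support for it \cite{WangShao,Correia}. Bayes factors in such studies depend on the prior for the overtone amplitude. The amplitudes can be marginalized efficiently \cite{Prix,Dong,Morisaki}, but a prior must still be chosen.

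Two methods avoid that choice. The rational filter \cite{Ma22} removes modes from the data whatever their amplitudes. With it, Ma, Sun, and Chen \cite{MaPRL,MaPRD} obtained an evidence ratio of $600$ for the overtone. The $\F$-statistic \cite{JKS,WangF} maximizes the likelihood over the amplitudes. Wang \emph{et al.} \cite{Wang} used it to check that claim. They introduced the $\F$-statistic information criterion (FIC) and found $\FIC=-0.3$, which they read as no evidence. Neither number is a true Bayes factor, and the distribution of the FIC was not determined.

For the filter, Lu \emph{et al.} \cite{Lu} estimated false-alarm thresholds from sets of 200 injections and found the overtone to be marginal. The LVK catalogs now use this procedure \cite{GWTC4,GWTC5}. The filter has been related to a maximum-likelihood estimate of the amplitudes under the assumption of white noise \cite{MaPRL,Lu,GWTC4}, and its action on waveforms in the time domain is described in Ref.~\cite{Cheung}. The link between all-pass filters and least-squares fits of exponentials is classical in signal processing \cite{MH}.

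Here we find the exact relation between the two methods for colored noise and a finite window. It contains a noise term from the end of the window which, to our knowledge, has not been identified before. The relation leads to closed-form distributions for both statistics and to a strict ranking of their power. We also turn the conclusion of Ref.~\cite{Wang} into a bound on the Bayes factor that holds for every overtone prior. No strain data are analyzed and no simulations are run. All numbers are either quoted or evaluated from our formulas.

Section~\ref{sec:method} derives the relation between the methods. Section~\ref{sec:results} gives the distributions, the bound, and their application to GW150914. Section~\ref{sec:con} discusses the consequences and limitations. We set $G=c=1$.

\section{The $\F$-statistic and the rational filter}\label{sec:method}

We label samples, spaced by $\delta t$, by an integer $t$. The analysis window is $0\le t<L$. For remnant parameters $\theta=(M_f,\chi_f)$, mode $j$ is described by
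\begin{equation}
z_j(\theta)=\exp[(2\pi i f_j-1/\tau_j)\,\delta t],
\end{equation}
with $j=0$ the fundamental mode. We assume that the $z_j$ are distinct and that each $f_j$ lies strictly between zero and the Nyquist frequency. A model with $N$ modes predicts, in detector $I=1,\dots,D$,
\begin{equation}\label{eq:model}
h^I_t=\re\sum_{j<N}c_IA_j\,z_j^t ,
\end{equation}
where $c_I\neq0$ is the complex antenna response and $A_j$ is a complex amplitude. This is the model of Ref.~\cite{Wang}, with the inclination factor absorbed into $A_j$. We call it \emph{coherent}. In the \emph{incoherent} model, each product $c_IA_j$ is a free amplitude.

The noise is Gaussian, stationary, and independent between detectors. On the window it has positive definite Toeplitz covariances $C_I$, and $\langle x|y\rangle=\sum_I x_I^{\intercal}C_I^{-1}y_I$ \cite{IsiFarr}. The $\F$-statistic of data $d$ is
\begin{equation}
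\F_N(\theta)=\max_h\left[\langle d|h\rangle-\tfrac12\langle h|h\rangle\right],
\end{equation}
where the maximum is over the amplitudes. Given a prior density $p(\theta)$, define
\begin{equation}\label{eq:R}
R=\frac{\int e^{\F_2}\,p\,d\theta}{\int e^{\F_1}\,p\,d\theta},\qquad \FIC=\ln R-2 .
\end{equation}
For the coherent model, this is the quantity $\FIC^{N=2}_{N=1}$ of Ref.~\cite{Wang}.

Let $S$ be the shift $(Sx)_t=x_{t+1}$. For sampled data, the rational filter is $B_N(S)$, where
\begin{equation}\label{eq:B}
B_N=\prod_{j<N}b_j,\qquad
b_j(\zeta)=\frac{(\zeta-z_j)(\zeta-\bar z_j)}{(1-\bar z_j\zeta)(1-z_j\zeta)} .
\end{equation}
It has unit modulus on $|\zeta|=1$ and annihilates the $N$ modes. Its continuous-time form is discussed at the end of this section. The filter acts on the full record and the window is cut afterwards \cite{MaPRD,Lu}, which gives
\begin{equation}\label{eq:K}
\begin{aligned}
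\ln\mathcal L_N(\theta)&=-\tfrac12\langle B_N(S)d\,|\,B_N(S)d\rangle,\\
\K&=\int\mathcal L_2\,p\,d\theta\Big/\int\mathcal L_1\,p\,d\theta .
\end{aligned}
\end{equation}
The detection statistic of Refs.~\cite{Lu,GWTC4,GWTC5} is $\log_{10}\K$.

To compare Eqs.~\eqref{eq:R} and \eqref{eq:K} we need two classical identities. We derive both for one detector.

The first rests on the Yule-Walker construction \cite{BD}. For every positive definite $L\times L$ symmetric Toeplitz matrix $C$, there is a real polynomial $a(\zeta)=\sum_{i=0}^m a_i\zeta^i$, with $m<L$ and no zeros in $|\zeta|\le1$, that has the following property. The stationary Gaussian process $n$ for which $\sum_ia_in_{t-i}$ is unit white noise has covariance $C$ on $L$ consecutive samples. Each of these innovations is independent of the earlier samples of $n$. For $t\ge0$ we define
\begin{equation}
w_t[x]=\sum_i a_i\,x_{t+i},\qquad u_t[x]=\sum_i a_i\,x_{L+t-i}.
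\end{equation}
Thus $w$ whitens backward in time, and $u$ lists the errors of forward prediction after the window. We write $x\cdot y$ and $\|x\|$ for the ordinary product and norm of sequences on $t\ge0$.

Let $Q_k$ be the quadratic form given by the inverse covariance of $k\ge L$ consecutive samples of $n$. Factorizing the Gaussian density into successive conditional densities gives
\begin{equation*}
Q_k=Q_L(x_0,\dots,x_{L-1})+\sum_{t<k-L}u_t[x]^2 .
\end{equation*}
A symmetric Toeplitz matrix is unchanged by time reversal, so also
\begin{equation*}
Q_k=Q_L(x_{k-L},\dots,x_{k-1})+\sum_{t<k-L}w_t[x]^2 .
\end{equation*}
For square-summable $x$, the first term on the last line vanishes as $k\to\infty$. Hence
\begin{equation}\label{eq:GS}
\langle x|x\rangle=\|w[x]\|^2-\|u[x]\|^2 ,
\end{equation}
which is a form of the Gohberg-Semencul formula \cite{GS}.

For the second identity, identify a sequence with the function $\sum_{t\ge0}x_t\zeta^t$. Then $B_N(S)$ is the adjoint of multiplication by $B_N$. That multiplication is an isometry, because $|B_N|=1$ on the unit circle. So $B_N(S)^{\intercal}B_N(S)$ is the orthogonal projector onto the complement of the kernel of $B_N(S)$. The denominator of $B_N(S)$ is invertible and its numerator is a recurrence of order $2N$. The kernel is therefore spanned by the real and imaginary parts of the $z_j^t$. With $P_N(\theta)$ the projector onto this mode space,
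\begin{equation}\label{eq:allpass}
\|B_N(S)x\|^2=\|x\|^2-\|P_Nx\|^2 .
\end{equation}

The maps $w$ and $u$ are polynomials in $S$, so they commute with the filter. Applying Eq.~\eqref{eq:GS} to $B_N(S)d$, and Eq.~\eqref{eq:allpass} to each of the two terms, gives
\begin{equation*}
-2\ln\mathcal L_N=\langle d|d\rangle-\|P_Nw[d]\|^2+\|P_Nu[d]\|^2 .
\end{equation*}
Every term here weights late samples by exponentially decaying coefficients. By truncation, the equation therefore extends to all $d$ of at most polynomial growth, which includes stationary noise. Summing over detectors proves our first result.

\result{1} \emph{For all positive definite Toeplitz covariances, all $L$ and all $\theta$,}
\begin{equation}\label{eq:main}
\ln\mathcal L_N(\theta)=-\tfrac12\langle d|d\rangle+\bar\F_N(\theta)-\G_N(\theta),
\end{equation}
\emph{where}
\begin{equation*}
\bar\F_N=\tfrac12\sum_I\|P_Nw[d^I]\|^2,\quad
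\G_N=\tfrac12\sum_I\|P_Nu[d^I]\|^2 .
\end{equation*}

The term $\bar\F_N$ is the incoherent $\F$-statistic of an unbounded window. Indeed, $w[z^t]=a(z)z^t$ with $a(z)\ne0$, so whitening maps the mode space onto itself. It follows that $\bar\F_N$ is the maximum of $w[d]\cdot w[h]-\frac12\|w[h]\|^2$ over templates.

To compare it with $\F_N$, let $\epsilon$ be the largest value of $\|u[h]\|/\|w[h]\|$ over incoherent templates. Then $\epsilon^2$ is the largest fraction of the squared signal-to-noise ratio (SNR) that can fall after the window. By Eq.~\eqref{eq:GS}, $w[d]\cdot w[h]=\langle d|h\rangle+u[d]\cdot u[h]$. Normalize $\|w[h]\|=1$. Then $1-\epsilon^2\le\langle h|h\rangle\le1$. Also $|u[d]\cdot u[h]|\le\epsilon\sqrt{2\G_N}$, because $u[h]$ lies in the mode space. Maximizing over $h$ gives
\begin{equation}\label{eq:eps}
\sqrt{(1-\epsilon^2)\F_N}-\epsilon\sqrt{\G_N}\le\sqrt{\bar\F_N}\le\sqrt{\F_N}+\epsilon\sqrt{\G_N}.
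\end{equation}
The same argument applies when $\F_N$ and $\bar\F_N$ are both restricted to coherent templates. For fixed $a$, $\epsilon=O(r^L)$ with $r=\max_j|z_j|$, so $\bar\F_N$ and $\F_N$ agree for long windows.

The term $\G_N$ behaves differently. From now on we take the noise to be the process $n$ above, which restricts only its continuation outside the window. Then $u[n]$ is unit white noise, independent of all data in the window. Once the signal has decayed, $2\G_N(\theta)$ is thus a $\chi^2$ variable with $2ND$ degrees of freedom, \emph{however long the window is}. It depends on $\theta$ and $N$, so it does not cancel in $\K$. It arises because the filter looks forward in time, and fits modes to the noise just after the window.

The term is easy to remove. Before filtering, replace the samples $t\ge L$ by their linear prediction from the window, that is, solve $u[d]=0$. Then $\G_N=0$, and Eq.~\eqref{eq:eps} gives $(1-\epsilon^2)\F_N\le\bar\F_N\le\F_N$. We call this the \emph{repaired filter}. It computes the incoherent $\F$-statistic to relative accuracy $\epsilon^2$.

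References~\cite{Ma22,MaPRL,MaPRD} write the filter in continuous time, as a product of factors $(\omega-\omega_j)/(\omega-\omega_j^*)$. The end term can be seen directly in that form. One factor maps $d$ to $d^F=d-2y/\tau_j$, where $y(t)=\int_t^\infty e^{i\omega_j^*(t'-t)}d(t')\,dt'$. Differentiating $|y|^2$ shows that
\begin{equation*}
\int_0^T\!|d^F|^2dt=\int_0^T\!|d|^2dt-\frac{2|y(0)|^2}{\tau_j}+\frac{2|y(T)|^2}{\tau_j},
\end{equation*}
which is Eq.~\eqref{eq:main} for white noise.

On sampled data, the two forms of the filter differ by an all-pass filter $U$. Its response is a product of factors $\sigma(\frac{g-ix}{2})/\sigma(\frac{g+ix}{2})$, with $\sigma(y)=\sinh y/y$, $g=\delta t/\tau_j$ and $x=(\omega\pm2\pi f_j)\delta t$. Hence $\sup|U-1|=O(\delta t/\tau_j)$. In stationary noise $\xi$, whitened over the whole record, the window norm is $\|\Pi\xi\|^2$ for a projector $\Pi$ of rank $L$. The two log-likelihoods then differ by a term of mean zero and variance
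\begin{equation*}
\|(1-\Pi)U\Pi\|_{\rm HS}^2\le L\sup|U-1|^2
\end{equation*}
per detector, where HS denotes the Hilbert-Schmidt norm. This vanishes as $\delta t\to0$ at fixed window duration.

\section{Results of model comparisons}\label{sec:results}

We first find the distributions of the FIC and of $\K$ when the fundamental mode is loud. We stack the whitened data of all detectors and write
\begin{equation}
w[d]=\rho h+v+\xi .
\end{equation}
Here $h=h(\theta_0)$ is a whitened coherent fundamental mode of unit norm, and $\xi$ is unit white noise. The square-summable sequence $v$ is any additional signal, and $v=0$ is the null hypothesis. We make three assumptions.
\begin{enumerate}
\item[(i)] The prior $p$ is continuous on a compact set $\Theta$ and positive at the interior point $\theta_0$. The $z_j$ are smooth on $\Theta$.
\item[(ii)] The map $\theta\mapsto z_0$ is one-to-one, with a nonsingular Jacobian at $\theta_0$.
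\item[(iii)] No $\theta\in\Theta$ has $z_1(\theta)=z_0(\theta_0)$.
\end{enumerate}
We will relax (iii) below. The limit is $\rho,L\to\infty$ with the noise process fixed and $\rho r^L\to0$, where $r$ is now the maximum of $|z_j|$ over $\Theta$.

Let $V_N(\theta)$ be the space of whitened network templates, coherent or incoherent, and let $P_N(\theta)$ now denote its projector. Put $k=1$ in the coherent case and $k=D$ in the incoherent case, so that $\dim V_N=2Nk$. Let $H\eta=\eta^i\partial_ih$ be the derivative of $h(\theta)$ at $\theta_0$, at fixed amplitude. Define
\begin{equation}
\begin{aligned}
J_N&=H^{\intercal}[1-P_N(\theta_0)]H,\\
T_N&=V_N(\theta_0)+\operatorname{range}H,
\end{aligned}
\end{equation}
and let $\Pi_N$ project onto $T_N$. For $\eta\ne0$, $H\eta$ contains the sequence $tz_0^t$, which is linearly independent of the modes. So $J_N$ is positive definite and $\dim T_2-\dim T_1=2k$.

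\result{2} \emph{In this limit, in distribution,}
\begin{equation}\label{eq:laws}
\ln R\to\Omega+X,\qquad \ln\K\to\Omega+X-Y ,
\end{equation}
\emph{where $\K$ involves the incoherent spaces. Here $2X$ is a $\chi^2$ variable with $2k$ degrees of freedom and noncentrality $\lambda^2=\|(\Pi_2-\Pi_1)v\|^2$. The variable $2Y$ is an independent central $\chi^2$ with $2D$ degrees of freedom, and}
\begin{equation}
\Omega=\tfrac12\ln(\det J_1/\det J_2)\ge0 .
\end{equation}
\emph{In the incoherent case, for every noise spectrum,}
\begin{equation}\label{eq:Omega}
\Omega=-2\ln|\beta|,\qquad\beta=b_1(z_0)\big|_{\theta_0}.
\end{equation}
\emph{Equation~\eqref{eq:Omega} also holds in the coherent case for one detector, or for aligned detectors (all $c_I/c_1$ real) with proportional spectra.}
\medskip

To prove this, note first that $\sup_\theta\bar\F_N=O(\rho^2)$ and $\sup_\theta\G_N=O(1)$ in probability. Since $\rho\epsilon\to0$, Eq.~\eqref{eq:eps} lets us replace $\F_N$ by $\bar\F_N$ uniformly in $\theta$. Set $x=v+\xi$ and $e_N(\theta)=[1-P_N(\theta)]h$. Expanding the square gives
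\begin{equation}\label{eq:expand}
\bar\F_N=E_0-\tfrac12\rho^2\|e_N\|^2-\rho\,e_N\cdot x+\tfrac12\|P_Nx\|^2,
\end{equation}
where $E_0=\frac12\rho^2+\rho\,h\cdot x$ depends on neither $N$ nor $\theta$. By (ii), (iii) and the linear independence of exponentials, $e_N$ vanishes only at $\theta_0$. Near that point,
\begin{equation*}
e_N(\theta_0+\eta)=-[1-P_N(\theta_0)]H\eta+O(|\eta|^2).
\end{equation*}
By compactness, $\|e_N\|\ge c|\theta-\theta_0|$ on $\Theta$ for some $c>0$.

The random functions $e_N\cdot x$ and $\|P_Nx\|^2$ are built from power series with arguments of modulus at most $r<1$. They and their first two derivatives are therefore bounded on $\Theta$ by a random constant whose law does not depend on $\rho$ or $L$. Substitute $\theta=\theta_0+\eta/\rho$. The function $e^{\bar\F_N-E_0}$ is then dominated by $C\exp(-c^2|\eta|^2/2+C|\eta|)$, with a random constant $C$ of the same kind. It converges, locally uniformly in $\eta$, to
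\begin{equation*}
\exp\left[-\tfrac12\eta^{\intercal}J_N\eta+x\cdot(1-P_N)H\eta+\tfrac12\|P_Nx\|^2\right],
\end{equation*}
with $P_N$ evaluated at $\theta_0$. The Gaussian integral gives
\begin{equation}\label{eq:laplace}
\int e^{\bar\F_N}p\,d\theta=\frac{2\pi p(\theta_0)\,e^{E_0+\|\Pi_Nx\|^2/2}}{\rho^2\sqrt{\det J_N}}\,[1+o(1)]
\end{equation}
in probability. The ratio for $N=2$ and $N=1$ is the first limit in Eq.~\eqref{eq:laws}, with $X=\frac12\|(\Pi_2-\Pi_1)x\|^2$. Since $J_2\le J_1$, we have $\Omega\ge0$. The argument is unchanged if $v$ is replaced by a sequence converging to $v$ in norm.

For $\K$, Result~1 inserts the factor $e^{-\G_N(\theta)}$ in the integral. The signal part of $u[d]$ tends to zero, and $\G_N$ and its derivatives are bounded in probability. So this factor leaves the integral as $e^{-\G_N(\theta_0)}$, and $Y=\G_2(\theta_0)-\G_1(\theta_0)$ has the stated law. To see the independence, let $y$ be any fixed square-summable strain. By Eq.~\eqref{eq:GS},
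\begin{equation*}
w[y]\cdot\xi=\langle y|n\rangle+u[y]\cdot u[n].
\end{equation*}
The first term is independent of $u[n]$, and the second tends to zero as $L\to\infty$. Because $w$ is invertible, this covers every projection of $\xi$ that enters $X$.

It remains to evaluate $\Omega$. Use the displacement $\delta z$ of $z_0$ as the coordinate in place of $\eta$. In the incoherent case, Eq.~\eqref{eq:allpass} gives $J_N(\delta z)=\sum_I\|B_N(S)(H\eta)^I\|^2$. Differentiating $b_0(S)z^t=b_0(z)z^t$ at $z=z_0$ shows that $b_0(S)$ maps $tz_0^{t-1}$ to $b_0'(z_0)z_0^t$. Hence, for some complex constants $g_I$,
\begin{equation*}
\begin{aligned}
B_1(S)(H\eta)^I&=\re(g_I\,\delta z\,z_0^t),\\
B_2(S)(H\eta)^I&=\re(g_I\,\beta\,\delta z\,z_0^t).
\end{aligned}
\end{equation*}
As quadratic forms on the plane, $J_2(\delta z)=J_1(\beta\,\delta z)$. So $\det J_2=|\beta|^4\det J_1$, which is Eq.~\eqref{eq:Omega}. For aligned detectors with proportional spectra, a rotation of the detector index puts all coherent templates in a single stream, and the one-detector case applies. This completes the proof.

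As $\delta t\to0$, $|\beta|$ becomes the amplitude reduction factor of Ref.~\cite{MaPRD}. For the first overtone at $\chi_f=0.692$ it equals $0.487$, so $\Omega=1.44$. Under the null hypothesis, Result~2 gives, for $x\ge0$,
\begin{align}
\Pr(\FIC>\Omega-2+x)&\to e^{-x},\label{eq:tailF}\\
\Pr(\ln\K>\Omega+x)&\to
\begin{cases}\frac12e^{-x},&D=1,\\[2pt] \frac14(2+x)e^{-x},&D=2.\end{cases}\label{eq:tailK}
\end{align}
The second line follows by averaging the tail of $X$, which is $e^{-x}$ or $(1+x)e^{-x}$, over $Y$. Equation~\eqref{eq:tailF} shows that zero is not a meaningful threshold for the FIC. A loud signal with no overtone gives $\FIC>0$ with probability $e^{-2}/|\beta|^2=0.57$. The threshold for a false-alarm probability (FAP) of $1\%$ is $\FIC=4.04$.

Assumption (iii) fails when the prior contains a second black hole $\theta_a$ whose overtone coincides with the true fundamental mode. The numerator then has a second peak. Discarding it can only lower the statistic, so Eqs.~\eqref{eq:tailF} and \eqref{eq:tailK} remain lower bounds on the limiting FAP. Suppose that $\theta_a$ is a single interior point at which $z_1$ has a nonsingular Jacobian. Repeating the proof there, with the roles of the modes exchanged, gives
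\begin{equation}
\K\to e^{\Omega+X-Y}+q\,e^{\Omega_a+X_a-Y_a}.
\end{equation}
Under the null hypothesis, $(X_a,Y_a)$ has the same law as $(X,Y)$. The offset $\Omega_a$ is Eq.~\eqref{eq:Omega} at $\theta_a$. The weight $q$ is the prior density of $z_1$ at $\theta_a$ divided by that of $z_0$ at $\theta_0$. The same formula without $Y$ and $Y_a$ holds for $R$. For a GW150914-like remnant and a flat prior, the fits of Ref.~\cite{BCW} place $\theta_a$ near $\chi_f=0.975$, at $1.5$ times the true mass, with $q\approx0.1$.

\begin{table}[b]
\caption{Thresholds on $\log_{10}\K$ for the first overtone at a FAP of $1\%$. The first two rows use $\Omega=1.44$ and have no fitted parameter. The sampling error of a $1\%$ quantile from 200 injections is about $0.3$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $D=1$ & $D=2$\\ \hline
Equation~\eqref{eq:tailK} & 2.32 & 2.88\\
Same, with the end term omitted & 2.62 & 3.51\\
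Injections of Ref.~\cite{Lu} & 2.17 & 2.79
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares Eq.~\eqref{eq:tailK} with the injections of Ref.~\cite{Lu}, which span SNRs from 4 to 200. The values agree within the sampling error, and the agreement is worse without the end term.\footnote{Reference~\cite{Lu} also reports $2.11$ for two detectors, with remnants drawn from the GW150914 posterior. This lies about two standard errors below our prediction, and about four below the value without the end term. A value $1.94$ appears once in that paper for the comparison to which it twice assigns $2.79$. We use the latter.} There is also a qualitative check. Since $\F_2\ge\F_1$, a filter equivalent to the $\F$-statistic would always give $\K\ge1$. Yet Ref.~\cite{MaPRD} finds $\K$ oscillating about unity off source, as Eq.~\eqref{eq:main} allows.

Result~2 also ranks the methods.

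\result{3} \emph{Let $v\neq0$ be a coherent second mode, and set each threshold to the same limiting FAP $\alpha\in(0,1)$. The limiting detection probabilities satisfy}
\begin{equation}
P_{\FIC}\ \ge\ P_{\rm repaired}\ >\ P_{\rm filter},
\end{equation}
\emph{and the first inequality is strict for $D\ge2$. Moreover, among all tests with FAP at most $\alpha$ on single-mode signals, none has a greater worst-case limiting power than the FIC against the coherent two-mode signals with a given $\lambda$.}
\medskip

The likelihood ratio of a noncentral to a central $\chi^2$ variable is strictly increasing. By the Neyman-Pearson lemma \cite{LR}, a threshold on $X$ is thus the unique most powerful test based on $X$ and on any independent variable of fixed law. Adding such a variable to $X$, if it is not constant, strictly lowers the power. Adding $-Y$ gives the second inequality. For the first, write the incoherent $2X$ as a noncentral $\chi^2$ with two degrees of freedom plus an independent central one with $2D-2$. Its noncentrality is positive by linear independence. It is no larger than the coherent one, because in both cases $\lambda$ is the distance from $v$ to $T_1$, and the incoherent $T_1$ is the larger space.

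For the last statement, let $v$ be any vector of length $\lambda$ in the plane $T_2\cap T_1^{\perp}$. Write $v=H\eta+v_2$ with $v_2\in V_2(\theta_0)$. There is then a two-mode signal at $\theta_0+\eta/\rho$ that equals $\rho h+v+o(1)$ in norm. The $o(1)$ term changes all probabilities by $o(1)$. Averaged over the direction of $v$, the likelihood ratio against the single-mode signal $\rho h$ is $e^{-\lambda^2/2}I_0(\lambda\sqrt{2X})$, which increases with $X$. So the average power of any test, and hence its worst-case power, is asymptotically at most that of the threshold on $X$. The FIC attains this power for every direction, which completes the proof.

To gauge the gain, take two aligned detectors with proportional spectra and $\alpha=1\%$. The mean of the statistic reaches its threshold at $\lambda^2=7.2$ for the FIC, $9.3$ for the repaired filter, and $10.4$ for the original filter. By this measure, the original filter needs an overtone $20\%$ louder than the FIC does.

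Results~2 and 3 are asymptotic. We now give a statement about the FIC that holds at any SNR and for any window. It follows the idea of bounding a Bayes factor over a class of priors \cite{ELS,BS}.

Give both coherent models the prior $p(\theta)$. Give the fundamental amplitude, in both models, the same flat prior in coordinates that are orthonormal for $\langle\cdot|\cdot\rangle$. Its normalization cancels in the Bayes factor $\mathcal B$. Given $\theta$, let the overtone amplitude be independent of the fundamental amplitude, with any proper prior. That prior may depend on $\theta$. We call it \emph{isotropic} if the part of the overtone orthogonal to the fundamental templates has a rotation-invariant law, as in the orthonormal-mode basis of Ref.~\cite{Morisaki}.

\result{4} \emph{For every data set,}
\begin{equation}\label{eq:bound}
\mathcal B\le1+\gamma\left(e^{\FIC+2}-1\right).
\end{equation}
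\emph{Here $\gamma=1$ for an arbitrary overtone prior. One may take $\gamma=\frac12$ if the prior is symmetric under $A_1\to-A_1$, as it is for a uniform phase, and $\gamma=\frac15$ if it is isotropic.}
\medskip

At fixed $\theta$, the part of the overtone along the fundamental templates is absorbed by shifting the flat integral. Let $s\in\mathbb R^2$ be the remaining part, with law $\nu_\theta$. Let $y\in\mathbb R^2$ be the projection of the data onto the same plane, so that $|y|^2/2=\F_2-\F_1\equiv\Delta$. With $p_1\propto p\,e^{\F_1}$ the normalized single-mode posterior,
\begin{equation*}
\mathcal B=\int p_1\,d\theta\int e^{y\cdot s-|s|^2/2}\,\nu_\theta(ds),\qquad
R=\int p_1\,e^{\Delta}\,d\theta .
\end{equation*}
It suffices to bound the inner integral by $1+\gamma(e^\Delta-1)$. The integrand never exceeds $e^\Delta$, which gives $\gamma=1$. Of the two points $\pm s$, one has an integrand of at most $1$, which gives $\gamma=\frac12$.

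In the isotropic case, the average over the circle $|s|^2=2\mu$ is
\begin{equation*}
e^{-\mu}I_0(2\sqrt{\mu\Delta})=\sum_{j\ge0}\frac{e^{-\mu}\mu^j}{j!}\,\frac{\Delta^j}{j!}.
\end{equation*}
This is a weighted mean of the numbers $\Delta^j/j!$. So we need only show that $f_j(\Delta)=e^\Delta+4-5\Delta^j/j!\ge0$ for $\Delta\ge0$. The case $j=0$ is immediate. For $j\ge4$,
\begin{equation*}
\frac{e^{-\Delta}\Delta^j}{j!}\le\frac{j^je^{-j}}{j!}\le\frac{4^4e^{-4}}{4!}<\frac15 .
\end{equation*}
For $j=1,2,3$, $f_j$ is positive at zero and at infinity. At a stationary point, $e^\Delta/\Delta^{j-1}=5/(j-1)!$, and so
\begin{equation*}
f_j=4+5\Delta^{j-1}(j-\Delta)/j!\,.
\end{equation*}
The ratio $e^\Delta/\Delta^{j-1}$ increases for $\Delta>j-1$, and already exceeds $5/(j-1)!$ at $\Delta=1.7$, $2.6$ and $3.4$, respectively. All stationary points lie below these values. The last expression for $f_j$ is at least $4$ for $\Delta\le j$ and decreases afterwards, reaching $0.5$, $0.1$ and $0.14\ldots$ at the three values. Hence $f_j>0$, which completes the proof.

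Other priors can be accommodated. Suppose that a change of $p(\theta)$, or of the $\theta$ dependence of the flat density, multiplies the normalized posterior $p_1$ by at most $\kappa$. Since $e^\Delta-1\ge0$, Eq.~\eqref{eq:bound} then holds with $\gamma$ replaced by $\kappa\gamma$.

We finally turn to GW150914. Starting at the peak, Ref.~\cite{Wang} found $\FIC=-0.3$, so $R=5.5$. Result~4 gives
\begin{equation}\label{eq:GW}
\mathcal B\lesssim
\begin{cases}
5.5,&\text{any overtone prior},\\
3.2,&\text{uniform phase},\\
1.9,&\text{isotropic}.
\end{cases}
\end{equation}
The only uncertainty in these bounds is the numerical error of the published FIC. An error of $0.2$ would raise the last one to $2.1$. No choice of overtone prior in this class, even one tuned to the data, yields strong evidence. The FIC is reported to decrease at later start times, where the bounds are therefore tighter.

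The limit laws give an approximate reading of the published numbers, since the postpeak SNR is only about $14$. With $\Omega=1.44$, $\FIC=-0.3$ corresponds to a FAP of $0.77$. The value $0.3$ found for a numerical-relativity injection in Ref.~\cite{Wang} corresponds to $0.42$, so that injection also looks like a signal with no overtone. The ratio $\K=600$ of Ref.~\cite{MaPRL} corresponds to a FAP of $1.2\%$, or somewhat more with the second peak. This matches the marginal detection of Ref.~\cite{Lu}.

\section{Discussion and Conclusion}\label{sec:con}

We have shown that the rational filter is an incoherent $\F$-statistic with an added noise term from the end of the window. For loud signals, this term is nearly constant across the posterior and does not affect the inferred mass and spin. It does affect evidence ratios, at every SNR. Significances calibrated by injections remain valid, because the injections contain the same term, but sensitivity is lost. Linear prediction beyond the window removes the term, and the coherent $\F$-statistic does better still. The effect can be tested with existing pipelines. For a loud event and a fixed start time, $\ln\K$ should scatter by about $\sqrt D$ as the end of the window is moved over many damping times.

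For GW150914, Eq.~\eqref{eq:GW} replaces an uncalibrated criterion by a bound on a true Bayes factor. Our results also constrain the origin of the disagreement between Refs.~\cite{MaPRL} and \cite{Wang}. For two aligned detectors with proportional spectra, and with identical settings, the proof of Result~2 gives $\ln\K-\ln R\to Z-Y$. Here $Z$ is a unit exponential variable from the null stream, and $\Pr(Z-Y>x)=e^{-x}/4$ for $x\ge0$. The published gap of $4.7$ has a probability of about $0.2\%$ in this approximation. It is therefore more likely due to the settings than to the methods. The two studies use start times $0.24$~ms apart and different noise estimates. Separating these causes requires the strain data.

Several limitations remain. We assume stationary Gaussian noise with a known covariance, and a fixed start time and sky position. Results~2 and 3 come with no error bound at finite SNR, so injections are still needed for weak events and for non-Gaussian tails. Result~1 is exact for the sampled filter of Eq.~\eqref{eq:B}. Our bound on its difference from the continuous form shows convergence, but is too weak to be useful at the sampling rates now in use. Result~4 does not cover priors that tie the overtone amplitude to that of the fundamental mode, such as those calibrated on numerical relativity.

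None of the derivations requires the second mode to be an overtone. They apply equally to higher harmonics, and they become more accurate for the loud ringdowns expected in future ground-based and space-based detectors.

\end{document}
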